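# Harmonic majorants on the disk by expanding a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Nicolau and Thomas proved that a nonnegative function on the unit disk has a harmonic majorant whenever its logarithmic Lipschitz envelope has a superharmonic majorant $u$. We prove this by expanding one square and applying Green's formula once. The harmonic majorant is explicit: it is a constant multiple of the harmonic Bergman projection of $u$. The proof uses neither the Riesz representation theorem nor any decomposition of the disk.

## 1. The theorem and previous work

Let $\mathbb D$ be the unit disk and $dA=dx\,dy/\pi$. Put
$$
\tau_z(w)=\frac{z-w}{1-\bar z w},\qquad
\rho(z,w)=\frac12\log\frac{1+|\tau_z(w)|}{1-|\tau_z(w)|}.
$$
The map $\tau_z$ is an involution of $\mathbb D$ that exchanges $0$ and $z$ and preserves the hyperbolic distance $\rho$. Superharmonic functions may take the value $+\infty$, but are not identically $+\infty$.

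For an arbitrary function $\varphi:\mathbb D\to[0,\infty)$ and $C>0$, let
$$
L_C\varphi(w)=\sup_{z\in\mathbb D}\varphi(z)e^{-C\rho(z,w)}.
$$
When it is finite and nonzero, this is the least majorant of $\varphi$ whose logarithm is $C$-Lipschitz with respect to $\rho$. The main result of [2] is the following. (Numbering and comparisons refer to the arXiv version, where the displayed formula for $L_C$ has $\varphi$ misprinted for $\log\varphi$.)

**Theorem A** (Borichev–Nicolau–Thomas [2, Theorem 3]). *If $L_C\varphi$ has a superharmonic majorant for some $C>0$, then $\varphi$ has a harmonic majorant.*

The proof in [2] has three stages.

1. The superharmonic majorant is averaged over hyperbolic disks. The average is shown to satisfy a weak log-Lipschitz condition and, by the calculus of invariant convolutions, to be superharmonic (Lemmas 9–11).
2. The Riesz representation theorem is applied to this average, and its Green potential is split into a near part and a far part. The far part is majorized by a kernel estimate and the Blaschke condition (Proposition 7).
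3. The near part is majorized at one selected point of each dyadic Whitney square, by constructing a measure on the circle (Lemma 8). Harnack's inequality and the regularity from the first stage extend the resulting bound to the whole disk.

I know of no simpler proof in the literature. A different criterion for harmonic majorants, by duality, is due to Hartmann, Massaneda, Nicolau and Thomas [4]. The survey [6] refers to [2] and [4] for this problem.

## 2. What is new

For a real function $u\in L^1(\mathbb D)$, the harmonic Bergman projection of $u$ is
$$
Qu(z)=\int_{\mathbb D}u(w)\left(2\operatorname{Re}\frac1{(1-z\bar w)^2}-1\right)dA(w).
$$
It is the real part of a holomorphic function of $z$, so it is harmonic. No theory of this operator will be needed.

We give a new proof of Theorem A, which yields the following stronger, explicit statement.

**Theorem 1.** *Let $\varphi:\mathbb D\to[0,\infty)$, let $C>0$, and let $u\ge L_C\varphi$ be superharmonic. Then $u\in L^1(\mathbb D)$ and*
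$$
\varphi\le \frac{(C+1)(C+2)}{2}\,Qu\qquad\text{on }\mathbb D .
$$

Besides Green's formula, we use only the first properties of superharmonic functions [7, Chapter 2]. They satisfy the mean value inequality, they remain superharmonic under conformal changes of variable and under mollification, and the smooth ones have nonpositive Laplacian.

## 3. The proof

We write $\Delta=\partial_w\partial_{\bar w}$ for one quarter of the usual Laplacian, so that $\Delta|f|^2=|f'|^2$ for holomorphic $f$. Set
$$
Bu(z)=\int_{\mathbb D}u\circ\tau_z\,dA=\int_{\mathbb D}u\,|\tau_z'|^2\,dA .
$$
This average is known as the Berezin transform of $u$.

**Lemma 2.** *If $u$ is superharmonic and integrable on $\mathbb D$, then $Bu\le Qu$.*

*Proof.* Fix $z\in\mathbb D$ and consider
$$
\psi(w)=\left|\frac{w-z}{1-z\bar w}-w\right|^2
=|\tau_z(w)|^2-2\operatorname{Re}\frac{\bar w(w-z)}{1-z\bar w}+|w|^2 .
$$
This function is nonnegative and smooth near $\overline{\mathbb D}$. When $|w|=1$ we have $w-z=w(1-z\bar w)$, so the expression being squared vanishes. Hence both $\psi$ and $\nabla\psi$ vanish on $\partial\mathbb D$.

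Since
$$
\Delta\,\frac{\bar w(w-z)}{1-z\bar w}=\partial_{\bar w}\,\frac{\bar w}{1-z\bar w}=\frac1{(1-z\bar w)^2},
$$
we have $\Delta\psi=|\tau_z'|^2-2\operatorname{Re}(1-z\bar w)^{-2}+1$. If $u$ is smooth near $\overline{\mathbb D}$, Green's formula has no boundary terms and gives
$$
Bu(z)-Qu(z)=\int_{\mathbb D}u\,\Delta\psi\,dA=\int_{\mathbb D}\psi\,\Delta u\,dA\le0 .
$$

A general $u$ is a limit in $L^1(\mathbb D)$ of functions that are smooth and superharmonic near $\overline{\mathbb D}$: take the dilations $u(rw)$ with $r\uparrow1$ and mollify them. Since $\Delta\psi$ is bounded on $\mathbb D$, the inequality $\int u\,\Delta\psi\,dA\le0$ passes to the limit. ∎

*Proof of Theorem 1.* Choose $a$ with $u(a)<\infty$. The mean value inequality for $u\circ\tau_a$ gives $Bu(a)\le u(a)$. Since $u\ge0$ and $|\tau_a'|$ is bounded away from zero, $u$ is integrable.

For $z,w\in\mathbb D$ we have $\rho(z,\tau_z(w))=\rho(0,w)$, so the hypothesis gives
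$$
u(\tau_z(w))\ \ge\ \varphi(z)e^{-C\rho(0,w)}
=\varphi(z)\left(\frac{1-|w|}{1+|w|}\right)^{C/2}\ \ge\ \varphi(z)(1-|w|)^C .
$$
Integrate in $w$ and apply Lemma 2:
$$
Qu(z)\ \ge\ Bu(z)\ \ge\ \varphi(z)\int_0^1(1-r)^C\,2r\,dr=\frac{2\,\varphi(z)}{(C+1)(C+2)} .
\tag{1}
$$
This proves Theorem 1, and with it Theorem A. ∎

## 4. Consequences

**The other forms of the theorem.** Let $v$ be a positive superharmonic function such that
$$
|\log v(z)-\log v(w)|\le C\,(1+\rho(z,w))\qquad(z,w\in\mathbb D).
$$
Then $L_Cv\le e^Cv$. Theorem 1, with $\varphi=v$ and $u=e^Cv$, shows that $v$ has a harmonic majorant. This is [2, Proposition 7]. In particular, every function with a log-Lipschitz superharmonic majorant has a harmonic majorant, which is [2, Theorem 1].

**The converse.** If $h\ge\varphi$ is harmonic, Harnack's inequality gives $\varphi(z)e^{-2\rho(z,w)}\le h(w)$. Therefore
$$
L_C\varphi\le h\qquad\text{for every }C\ge2. \tag{2}
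$$
So, for each $C\ge2$, the function $\varphi$ has a harmonic majorant if and only if $L_C\varphi$ has a superharmonic majorant.

**A pointwise version.** Moving the origin makes this equivalence quantitative at every point. Define
$$
Rf(a)=\inf\{u(a):u\ge f,\ u\text{ superharmonic}\},\qquad
Hf(a)=\inf\{h(a):h\ge f,\ h\text{ harmonic}\},
$$
with $\inf\emptyset=\infty$.

**Corollary 3.**

(i) *If $u$ is superharmonic and integrable, then for each $a\in\mathbb D$ there is a harmonic function $h_a\ge Bu$ on $\mathbb D$ with $h_a(a)=Bu(a)$.*

(ii) *For every $\varphi:\mathbb D\to[0,\infty)$ and $C>0$, we have $H\varphi\le\frac12(C+1)(C+2)\,R(L_C\varphi)$. Moreover,*
$$
R(L_2\varphi)\le H\varphi\le 6\,R(L_2\varphi)\qquad\text{on }\mathbb D.
$$

*Proof.* (i) The automorphisms $\tau_a\circ\tau_z$ and $\tau_{\tau_a(z)}$ agree at $0$, so they differ by a rotation of the variable. Hence $B(u\circ\tau_a)=(Bu)\circ\tau_a$. Set $h_a=\bigl(Q(u\circ\tau_a)\bigr)\circ\tau_a$. Lemma 2, applied to $u\circ\tau_a$, gives $h_a\ge Bu$. The kernel of $Q$ equals $1$ at $z=0$, so $h_a(a)=\int u\circ\tau_a\,dA=Bu(a)$.

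(ii) Let $\kappa=\frac12(C+1)(C+2)$, and let $u\ge L_C\varphi$ be superharmonic. By (1) and (i), $\varphi\le\kappa Bu\le\kappa h_a$. Thus $H\varphi(a)\le\kappa Bu(a)\le\kappa u(a)$, and we take the infimum over $u$. The inequality $R(L_2\varphi)\le H\varphi$ follows from (2). ∎

## 5. Comparison and credit

The idea of averaging $u$ in a Möbius-invariant way comes from [2]. There the average must be proved regular and superharmonic, and is then decomposed and estimated piece by piece. Here Lemma 2 replaces all three stages described in Section 1.

One could shorten the original argument by averaging each Green function exactly, for instance with the formula $B(\log|\cdot|)(z)=(|z|^2-1)/2$ from Ahern [1]. That would remove the dyadic step. It would still require the Riesz representation theorem, the Blaschke condition for the Riesz measure, a harmonic majorant for each averaged kernel, and convergence of the integral of those majorants. The proof above needs none of these. Its two tools, Green's formula and mollification, are already used in the usual proof of the Riesz theorem.

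Applying Green's formula to a nonnegative function that vanishes with its gradient on the circle is a device from the theory of contractive divisors in Bergman spaces, due to Hedenmalm [5] and to Duren, Khavinson, Shapiro and Sundberg [3]. In [3] the nonnegativity comes from the positivity of the biharmonic Green function. That principle also applies to our $\psi$, since $\Delta^2\psi=|\tau_z''|^2\ge0$. We do not need it, because $\psi$ is a square.

The choice of this square rests on the symmetry $|\tau_w(z)|=|\tau_z(w)|$. Indeed, $\psi(w)=|\tau_w(z)-\tau_w(0)|^2$. In its expansion, the term $|\tau_w(z)|^2=|\tau_z(w)|^2$ has as its Laplacian in $w$ the kernel of the invariant average at $z$. The other terms are harmonic in $z$, and they produce the majorant.
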